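\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\title{\bf On the Hausdorff dimension of ergodic directions\\ in periodic wind-tree billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The billiard flow outside a lattice of rectangular obstacles is known to be non-ergodic in almost every direction. We show that the ergodic directions form a set of Hausdorff dimension at most $1-\delta_0$, where $\delta_0>0$ depends neither on the lattice nor on the rectangle. In fact, outside a set of directions of this dimension, the flow has a non-constant continuous first integral and every trajectory is nowhere dense. The same holds in a strip with periodic barriers. For rational barriers, the dimension of the set of ergodic directions therefore lies strictly between $1/2$ and $1$.
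\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a planar billiard table whose sides are horizontal or vertical, and let $\theta\in[0,\pi)$. A particle that starts in direction $\theta$ only takes the velocities $(\pm\cos\theta,\pm\sin\theta)$. The billiard flow thus acts on
\[
\Omega_\theta:=\big(\Omega\times\{(\pm\cos\theta,\pm\sin\theta)\}\big)/\sim,
\]
where $\sim$ identifies incoming and outgoing velocities on the boundary, and it preserves the area measure. We call $\theta$ \emph{ergodic} if this flow is ergodic. A \emph{first integral} is a function on $\Omega_\theta$ that is constant along every trajectory.

For a bounded polygon $\Omega$, Masur \cite{Mas} proved that the non-ergodic directions have Hausdorff dimension at most $1/2$. On the following two classes of unbounded tables, it is the ergodic directions that are exceptional.

\begin{df}[Wind-tree tables]\label{def_wt}
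Let $R$ be a closed rectangle with horizontal and vertical sides, and let $\Gamma\subset\R^2$ be a lattice such that the $\Gamma$-translates of $R$ are pairwise disjoint. The associated wind-tree table is the complement of the interiors of these translates.
\end{df}

\begin{df}[Barrier tables]\label{def_bar}
Let $a>0$ and $0<b<1$. The associated barrier table is the strip $\R\times[0,1]$, cut open along the segments $\{ma\}\times[0,b]$, $m\in\Z$. In this case we put $\Gamma:=a\Z\times\{0\}$.
\end{df}

We ask whether the ergodic directions of such a table can have full Hausdorff dimension, and show that they never do.

\subsection{The wind-tree model}

The periodic version of the Ehrenfests' wind-tree model goes back to Hardy and Weber \cite{HW}. For $\Gamma=\Z^2$ and almost every $\theta$, the flow is recurrent \cite{AH} and has diffusion rate $2/3$ \cite{DHL}. Fr\k{a}czek and Ulcigrai \cite{FU1} discovered that it is nevertheless non-ergodic in almost every direction. By the work of Chaika and Eskin \cite{CE}, this holds for every rectangle, and Fr\k{a}czek and Hubert \cite{FH} extended it to arbitrary lattices. More recently, Tumarkin \cite{Tu} gave a proof for $\Gamma=\Z^2$ that constructs explicit invariant functions.

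These results concern directions that are generic for the theorems of Birkhoff and Oseledets, so they describe the exceptional set only as a null set. We know of no wind-tree table for which a dimension bound below $1$ was available. Our first theorem gives one bound for all of them.

\begin{thm}\label{thm_wt}
There is an absolute constant $\delta_0>0$ with the following property. For every wind-tree table $\Omega$, there is a set $\mathcal E\subset[0,\pi)$ with $\dim_H\mathcal E\le 1-\delta_0$ such that, for all $\theta\notin\mathcal E$,
\begin{enumerate}
\item[(i)] the flow on $\Omega_\theta$ has a non-constant continuous first integral with values in $\R/\Z$;
\item[(ii)] every trajectory in direction $\theta$ is nowhere dense in $\Omega$.
\end{enumerate}
\end{thm}

A first integral as in (i) yields two disjoint non-empty open invariant sets. This has the following consequence.

\begin{cor}\label{cor_wt}
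The set of ergodic directions of any wind-tree table has Hausdorff dimension at most $1-\delta_0$.
\end{cor}

\subsection{Strips with barriers}

Barrier tables are also non-ergodic in almost every direction \cite{FU1,CE}. Here the exceptional set is known to be large. Fr\k{a}czek and Ulcigrai \cite{FU2} showed that there are always uncountably many ergodic directions, and that their Hausdorff dimension exceeds $1/2$ if $b$ is rational. We complement this from above.

\begin{thm}\label{thm_bar}
Theorem \ref{thm_wt} and Corollary \ref{cor_wt} also hold for all barrier tables. In particular, if $b\in\mathbb Q$, then
\[
\tfrac12<\dim_H\{\theta:\theta\text{ is ergodic}\}\le 1-\delta_0 .
\]
\end{thm}

Both theorems are deduced in Section \ref{sec_main} from Theorem \ref{thm_general}, a statement about quadratic differentials.

\begin{rem}\leavevmode
\begin{itemize}
\item The idea of obstructing ergodicity by a stable class of the Kontsevich--Zorich cocycle that is integral modulo the classes defining the cover is due to \cite{FU1}, and to \cite{FH} in higher rank. Our task is to produce such a class for directions that need not be generic.
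\item Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{AAEKMU} proved dimension bounds below $1$ for deviations of Birkhoff averages along Teichm\"uller geodesics, and for excessive growth of the Kontsevich--Zorich cocycle. Their constants depend on the orbit closure. Proposition \ref{prop_ld} is a related estimate which also bounds the growth from below, at a rate that is uniform over the stratum.
\item The constant $\delta_0$ comes from a compactness argument and is not explicit. We do not determine the exact dimension for any table.
\end{itemize}
\end{rem}

\section{Prerequisites}

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$. The Lebesgue measure on $[0,\pi)$ is denoted by $\mathrm{Leb}$. We put $a_t:=\mathrm{diag}(e^t,e^{-t})$ and let $r_\theta$ be the rotation by $\pi/2-\theta$, which makes the direction $\theta$ vertical. An \emph{invariant measure} is an $\SL$-invariant probability measure.

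\subsection{Quadratic differentials}\label{sec_qd}

We refer to \cite{MT,EKZ} for background. Let $\cQ=\cQ(d_1,\dots,d_k)$ be a stratum of quadratic differentials $(S,q)$ of unit area and genus $g\ge1$, with at most simple poles, that are not global squares. A singularity of order $d_j$ is a cone point of angle $(d_j+2)\pi$. The orientation double cover $X\to S$ is a connected translation surface of genus at least $2$. We write $\ell(q)$ for the length of its shortest saddle connection.

Let $\D:=\SO\backslash\SL$, with base point $o=\SO$ and distance
\[
d(\SO h,\SO h')=\log\|h'h^{-1}\|.
\]
This is the hyperbolic plane of curvature $-4$. In the polar coordinates $z_t(\theta):=\SO a_tr_\theta$, its metric is $\mathrm dt^2+\sinh^2(2t)\,\mathrm d\theta^2$, so that
\begin{equation}\label{eq_arc}
d\big(z_t(\theta),z_t(\theta')\big)\le e^{2t}|\theta-\theta'| .
\end{equation}
Once $q$ is fixed, we regard an $\SO$-invariant function $f$ on $\cQ$ as the function $\SO h\mapsto f(hq)$ on $\D$. The operator
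\[
A_tf(q):=\frac1\pi\int_0^\pi f(a_tr_\theta q)\dd\theta
\]
then becomes the average over circles of radius $t$ in $\D$, which we also denote by $A_t$. Integrating the radial Laplacian $\partial_t^2+2\coth(2t)\partial_t$ gives, for smooth $f$ on $\D$,
\begin{equation}\label{eq_green}
A_\tau f-f=\int_0^\tau\frac1{\sinh 2s}\int_0^s\sinh(2t)\,A_t(\Delta f)\dd t\dd s .
\end{equation}

Each $z=\SO h$ determines the conformal structure of $hq$ on $S$. It therefore determines a Hodge star $*_z$ on $H^1(S;\R)$ and a Hodge norm $\|c\|_z^2=\int c\wedge *_zc$. The number $\|c\|_z$ is the least $L^2$-norm of a closed form in the class $c$, and it is attained by the harmonic form. It follows that
\begin{equation}\label{eq_lip}
\|c\|_{z'}\le e^{d(z,z')}\|c\|_z,\qquad\text{and likewise}\qquad \ell(z')\le e^{d(z,z')}\ell(z).
\end{equation}
Let $U\subset H^1(S;\R)$ be a Lagrangian subspace with a fixed basis. We write $D_U(z)$ for the logarithm of the $g$-dimensional volume spanned by this basis with respect to $\|\cdot\|_z$. By \eqref{eq_lip}, $D_U$ is $g$-Lipschitz.

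For an ergodic invariant measure $\nu$ on $\cQ$, let $\Lambda^+(\nu)$ be the sum of the positive Lyapunov exponents of the Kontsevich--Zorich cocycle on $H^1(S;\R)$. Let $\Lambda^-(\nu)$ be the corresponding sum on the anti-invariant part of $H^1(X;\R)$. We use the following known results.

\begin{itemize}
\item (Eskin--Masur \cite{EMa} and Athreya \cite{Ath}, see also \cite[Section 4]{EMM}.) There are a continuous, proper, $\SO$-invariant function $u:\cQ\to[1,\infty)$ and constants $\tau,B,B'>0$ such that, for all $q$ and $t$,
\begin{equation}\label{eq_u}
|\log u(a_tq)-\log u(q)|\le B|t|,\qquad A_\tau u\le\tfrac14u+B'.
\end{equation}
We fix this $\tau$ and write $A:=A_\tau$.

\item (Eskin--Masur \cite[Section 5]{EMa}.) For every $q\in\cQ$,
\begin{equation}\label{eq_sys}
\sup_{t\ge0}\int_0^\pi\ell(z_t(\theta))^{-1}\dd\theta<\infty .
\end{equation}

\item (Eskin--Mirzakhani \cite{EMi}.) Stationary measures are invariant. That is, let $\nu$ be an $\SO$-invariant probability measure on $\cQ$ such that $\int Af\dd\nu=\int f\dd\nu$ for all $\SO$-invariant $f\in C_c(\cQ)$. Then $\nu$ is $\SL$-invariant. (The operator $A^2$ is given by an absolutely continuous measure on $\SL$, as is required there.)

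\item (The Kontsevich--Forni formula \cite{Fo}, see also \cite{EKZ,FMZ}.) There is a bounded, continuous, $\SO$-invariant function $\Phi$ on $\cQ$ such that, for every $q$, every Lagrangian $U$ and every ergodic invariant measure $\nu$,
\begin{equation}\label{eq_kf}
\Delta D_U=2\Phi,\qquad\int\Phi\dd\nu=\Lambda^+(\nu).
\end{equation}

\item (Eskin--Kontsevich--Zorich \cite[Theorem 2]{EKZ}, whose regularity hypothesis always holds by \cite{AMY}.) For every ergodic invariant measure $\nu$, also in genus $0$,
\begin{equation}\label{eq_ekz}
\Lambda^-(\nu)-\Lambda^+(\nu)=\frac14\sum_{d_j\text{ odd}}\frac1{d_j+2}.
\end{equation}
\end{itemize}

The first three results are usually stated for translation surfaces. They pass to $\cQ$ because the map $q\mapsto X$ is equivariant and proper, with fibres of bounded cardinality. For the third one, note that a stationary measure on $\cQ$ has a bounded density with respect to the invariant lift of its image, and that a stationary vector of a unitary representation is invariant.

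\section{First integrals}\label{sec_main}

We first translate the billiard into a foliation. Let $\Omega$ be a table as in Definition \ref{def_wt} or \ref{def_bar}. Let $\widetilde S$ be its double, that is, two copies of $\Omega$ glued along their boundaries. We use the coordinate $\zeta=x+iy$ on the first copy and $\zeta=x-iy$ on the second. The transition maps have the form $\zeta\mapsto\pm\zeta+\mathrm{const}$, so $\mathrm d\zeta^2$ defines a quadratic differential $q$ on the closed surface $S:=\widetilde S/\Gamma$. After scaling the table, $q$ has unit area.

For $\theta\ne0,\pi/2$, send the velocities $\pm(\cos\theta,\sin\theta)$ to the first copy and the other two velocities to the second copy. This gives a continuous surjection $\Omega_\theta\to\widetilde S$ that maps trajectories to leaves in direction $\theta$.

\begin{lem}[Unfolding Lemma]\label{lem_unfold}
We have $q\in\cQ(1,1,1,1)$ for a wind-tree table and $q\in\cQ(2,-1,-1)$ for a barrier table. In both cases, there is a Lagrangian subspace $U\subset H^1(S;\R)$ whose elements vanish on all loops that lift to loops in $\widetilde S$.
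\end{lem}

\begin{proof}
The surface $S$ is the double of $P:=\Omega/\Gamma$. For a wind-tree table, $P$ is a one-holed torus with four corners of angle $3\pi/2$. Hence $S$ has genus $2$ and four cone points of angle $3\pi$. For a barrier table, $P$ is an annulus with corners of angles $2\pi$, $\pi/2$ and $\pi/2$. Hence $S$ has genus $1$ and cone angles $4\pi$, $\pi$ and $\pi$.

Let $U$ be the pullback of $H^1(P;\R)$ under the folding map $S\to P$. This map has a section, so $\dim U=\dim H^1(P;\R)=g$. Since $H^2(P;\R)=0$, the subspace $U$ is isotropic, and thus Lagrangian. Finally, $H_1(P;\Z)=\Gamma$, and $\widetilde S$ is the cover given by the kernel of $\pi_1(S)\to H_1(P;\Z)$.
\end{proof}

The next lemma is a special case of the formulas for hyperelliptic components in \cite{EKZ}. We recall its short proof in the Appendix.

\begin{lem}\label{lem_sum}
Every ergodic invariant measure satisfies $\Lambda^+=4/3$ on $\cQ(1,1,1,1)$, and $\Lambda^+=1/2$ on $\cQ(2,-1,-1)$.
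\end{lem}

Let $\overline S$ be the universal cover of the closed surface $S$. We call a class $c\in H^1(S;\R)$ \emph{$\theta$-basic} if there is a continuous function $F:\overline S\to\R$ that is constant along every straight segment in direction $\theta$ and satisfies
\begin{equation}\label{eq_equiv}
F(\gamma x)=F(x)+c(\gamma),\qquad \gamma\in\pi_1(S),\ x\in\overline S .
\end{equation}
We can now state the general form of our result.

\begin{thm}\label{thm_general}
Let $\cQ$ be a stratum of genus $g\ge1$. Assume that there is a number $\Lambda>g-1$ such that $\Lambda^+(\nu)=\Lambda$ for all ergodic invariant measures $\nu$ on $\cQ$. Then there is $\delta_0=\delta_0(\cQ)>0$ with the following property. For every $(S,q)\in\cQ$ and every Lagrangian $U\subset H^1(S;\R)$, there is a set $\mathcal E\subset[0,\pi)$ with $\dim_H\mathcal E\le1-\delta_0$ such that, for all $\theta\notin\mathcal E$, every coset of $U$ contains a $\theta$-basic class.
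\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_wt} and Theorem \ref{thm_bar}]
Since $4/3>1$ and $1/2>0$, Theorem \ref{thm_general} applies to both strata in Lemma \ref{lem_unfold}. Let $\delta_0$ be the smaller of the two constants. We add to $\mathcal E$ the countably many directions of saddle connections of $q$, which include $0$ and $\pi/2$.

Let $\theta\notin\mathcal E$ and choose $\psi\in H^1(S;\Z)\setminus U$. Let $c\in\psi+U$ be $\theta$-basic, with associated function $F$. As $c\ne0$, the function $F$ is not constant. For $\gamma\in\pi_1(\widetilde S)$ we have $c(\gamma)=\psi(\gamma)\in\Z$. Therefore $F$ descends to a continuous map $G:\widetilde S\to\R/\Z$, which is non-constant because $\overline S$ is connected. Its pullback to $\Omega_\theta$ proves (i).

For (ii), we show that the level sets of $G$ have empty interior. By \eqref{eq_equiv}, the set of points near which $F$ is constant is the preimage of an open set $O\subset S$. Suppose that $O\neq\emptyset$. There is no saddle connection in direction $\theta$, so every regular point $x\in S$ is the origin of a dense half-leaf that avoids the cone points (see \cite{MT}). This half-leaf meets $O$, and following the nearby leaves shows that $x\in O$. Thus $F$ is locally constant outside a discrete set, and hence constant, which is a contradiction.

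Each leaf in $\widetilde S$ therefore lies in a closed nowhere dense set, and so does its projection to $\Omega$. The lower bound in Theorem \ref{thm_bar} is the result of \cite{FU2} quoted above.
\end{proof}

\subsection{Heuristic of the proof}

We follow the ray $z_n(\theta)$, along which segments in direction $\theta$ shrink. Suppose that the Hodge norm of $c$ decays exponentially and that $\ell$ decays much more slowly. Then the primitives of the harmonic representatives of $c$ converge uniformly, and their limit shows that $c$ is $\theta$-basic (Lemma \ref{lem_basic}).

To find such a class, we only monitor the number $D_U$. If the volume on $U$ grows like $e^{\Lambda n}$, then every vector in $U$ grows at least like $e^{(\Lambda-g+1)n}$, because the remaining $g-1$ directions grow at most like $e^n$ each. By symplectic duality, $H^1/U$ is contracted. A convergent series of corrections then gives a contracted class in each coset (Lemma \ref{lem_stable}). This argument tolerates errors $e^{\varepsilon n}$ with a \emph{fixed} $\varepsilon>0$. The directions with larger errors have exponentially small measure (Proposition \ref{prop_ld}), which forces the drop in dimension.

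\subsection{Preparatory Lemmas}

\begin{lem}\label{lem_osc}
Let $(S,q)\in\cQ$ and $\ell=\ell(q)$. Then $\ell\ll1$, and the flat diameter of $S$ is $\ll\ell^{-1}$. Moreover, for every harmonic $1$-form $\eta$ on $S$ and every path $\sigma$ of flat length $|\sigma|$,
\[
\Big|\int_\sigma\eta\Big|\ll\Big(1+\frac{|\sigma|}{\ell}\Big)\|\eta\|_{L^2}.
\]
The implied constants depend only on $\cQ$.
\end{lem}

\begin{proof}
Lifting $\sigma$ and $\eta$, we may work on $X$, which has area $2$ and non-positive curvature. Every non-trivial free homotopy class on $X$ has a shortest representative that consists of saddle connections. So essential loops have length at least $\ell$. Distinct cone points also have distance at least $\ell$.

Let $x\in X$. If $x$ is within distance $\ell/4$ of a cone point $p$, then $B(x,\ell/8)\subset B(p,3\ell/8)$, and $B(p,\ell/2)$ is an embedded Euclidean cone. Otherwise $B(x,\ell/4)$ is an embedded Euclidean disc. In either case, there is a conformal chart onto the unit disc that maps $B(x,\ell/8)$ into the disc of radius $\rho$ about $0$, where $\rho=\rho(\cQ)<1$.

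In this chart, a primitive of $\eta$ is a harmonic function with Dirichlet integral at most $2\|\eta\|_{L^2}^2$. By the mean value property, its gradient is $\ll\|\eta\|_{L^2}$ on the disc of radius $\rho$. Cutting $\sigma$ into pieces shorter than $\ell/8$ proves the last claim.

The same description shows that every ball of radius $\ell/8$ has area $\gg\ell^2$, so $\ell\ll1$. Along a shortest path of length $L$ we can place $\gg L/\ell$ disjoint balls of this radius. Hence $L\ell\ll1$.
\end{proof}

In the next two lemmas, $q$ and $\theta$ are fixed, and an index $n$ refers to the point $z_n(\theta)$. The principle that contracted classes have bounded ergodic integrals goes back to Zorich \cite{Zo}. The comparison of harmonic representatives along a ray follows Forni \cite{Fo}.

\begin{lem}\label{lem_basic}
If $\sum_{n\ge0}\ell_n^{-2}\|c\|_n<\infty$, then $c$ is $\theta$-basic.
\end{lem}

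\begin{proof}
Fix $x_0\in\overline S$. Let $F_n:\overline S\to\R$ be the primitive, vanishing at $x_0$, of the representative of $c$ that is harmonic for $a_nr_\theta q$. Each $F_n$ is continuous and satisfies \eqref{eq_equiv}. Thus $F_{n+1}-F_n$ descends to $S$.

By Lemma \ref{lem_osc}, every point of $S$ has a lift that is joined to $x_0$ by a path of length $\ll\ell_n^{-1}$ for $a_nr_\theta q$. Its length for $a_{n+1}r_\theta q$ is at most $e$ times as large. Applying Lemma \ref{lem_osc} to both primitives and using \eqref{eq_lip}, we obtain
\[
\sup|F_{n+1}-F_n|\ll\ell_n^{-2}\|c\|_n .
\]
Hence $F_n$ converges uniformly to a continuous function $F$ that satisfies \eqref{eq_equiv}.

Let $x,y$ be the endpoints of a segment of length $L$ in direction $\theta$. This segment has length $e^{-n}L$ for $a_nr_\theta q$. Therefore
\[
|F_n(x)-F_n(y)|\ll(1+L)\,\ell_n^{-2}\|c\|_n\longrightarrow0,
\]
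and so $F(x)=F(y)$.
\end{proof}

The correction series in the following proof is similar to the one used in \cite{MMY}.

\begin{lem}\label{lem_stable}
Let $\lambda:=\Lambda-g+1>0$ and $0<\varepsilon<\lambda/4$. Let $U$ be a Lagrangian subspace such that
\[
|D_U(z_n(\theta))-\Lambda n|\le\varepsilon n+O(1).
\]
Then every coset $\psi+U$ contains a class $c$ with $\|c\|_n\ll e^{(4\varepsilon-\lambda)n}$.
\end{lem}

\begin{proof}
All implied constants in this proof are independent of $m$ and $n$. Let $m\ge n$ and consider the identity map $(U,\|\cdot\|_n)\to(U,\|\cdot\|_m)$. The product of its $g$ singular values is $\gg e^{\Lambda(m-n)-2\varepsilon m}$, and each of them is at most $e^{m-n}$ by \eqref{eq_lip}. The smallest one is thus $\gg e^{\lambda(m-n)-2\varepsilon m}$, which means that
\begin{equation}\label{eq_expand}
\|\xi\|_n\ll e^{2\varepsilon m-\lambda(m-n)}\|\xi\|_m\qquad\text{for all }\xi\in U .
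\end{equation}

Let $\psi_m$ be the element of $\psi+U$ that is orthogonal to $U$ for $\|\cdot\|_m$. Since $U$ is Lagrangian, its orthogonal complement is $*_mU$. Hence $\xi_m:=*_m\psi_m$ lies in $U$, and $\|\xi_m\|_m=\|\psi_m\|_m$. Using the isotropy of $U$, and then \eqref{eq_expand} with $n=0$, we get
\[
\|\psi_m\|_m^2=\int\psi_m\wedge\xi_m=\int\psi\wedge\xi_m\le\|\psi\|_0\|\xi_m\|_0\ll e^{(2\varepsilon-\lambda)m}\|\psi_m\|_m .
\]
Thus $\|\psi_m\|_m\ll e^{(2\varepsilon-\lambda)m}$. By \eqref{eq_lip}, the same bound holds for $\|\psi_{m+1}-\psi_m\|_m$. As $\psi_{m+1}-\psi_m\in U$, a second application of \eqref{eq_expand} yields
\[
\|\psi_{m+1}-\psi_m\|_n\ll e^{(4\varepsilon-\lambda)m},\qquad n\le m .
\]
Consequently, $\psi_m$ converges to some $c\in\psi+U$, and
\[
\|c\|_n\le\|\psi_n\|_n+\sum_{m\ge n}\|\psi_{m+1}-\psi_m\|_n\ll e^{(4\varepsilon-\lambda)n}.\qedhere
\]
\end{proof}

\subsection{A uniform large deviation estimate}

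From now on, $\cQ$ and $\Lambda$ are as in Theorem \ref{thm_general}. Let $w:=(1,0)^{T}$ and $\beta(\SO h):=\log|hw|$. This is a Busemann function on $\D$. It is $1$-Lipschitz and satisfies $\beta(o)=0$ and $\Delta\beta=2$. By \eqref{eq_green},
\begin{equation}\label{eq_speed}
A\beta-\beta=v,\qquad v:=\log\cosh\tau\in(0,\tau).
\end{equation}
Given $q$ and a Lagrangian $U$, we put
\[
E:=D_U-\Lambda\beta .
\]
This function is $(g+\Lambda)$-Lipschitz. We first show that $\pm E$ has almost no upward drift under circle averages, once it is corrected by a multiple of $\log u$.

\begin{lem}\label{lem_drift}
There is $M=M(\cQ)>0$ with the following property. For every $\delta>0$ there is an integer $p=p(\cQ,\delta)\ge1$ such that, for all $q$ and $U$, the functions $\Psi_\pm:=\pm E+M\log u$ satisfy
\[
A^p\Psi_\pm\le\Psi_\pm+\delta p\qquad\text{on }\D .
\]
\end{lem}

\begin{proof}
By \eqref{eq_kf}, we have $\Delta E=2(\Phi-\Lambda)$. So \eqref{eq_green} gives $AE-E=\varphi$, where
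\[
\varphi:=2\int_0^\tau\frac1{\sinh 2s}\int_0^s\sinh(2t)\,A_t(\Phi-\Lambda)\dd t\dd s .
\]
This is a bounded continuous function on $\cQ$ that does not depend on $U$. By \eqref{eq_kf}, the assumption on $\Lambda$ and the ergodic decomposition, $\int\varphi\dd\nu=0$ for every invariant measure $\nu$.

Next, let $\chi:=A\log u-\log u$. By \eqref{eq_u}, $\chi$ is bounded and continuous. On the set $\{u\ge4B'\}$, Jensen's inequality gives
\[
\chi\le\log(Au/u)\le-\log2 .
\]
We also have $\int\chi\dd\nu=0$ for every invariant measure $\nu$. Indeed, for $f_R:=\min(\log u,R)$, the functions $Af_R-f_R$ have integral zero, are bounded by $B\tau$, and converge pointwise to $\chi$ as $R\to\infty$.

Choose $M>0$ with $M\log2\ge\sup|\varphi|$, and let $H$ be either of the functions $\pm\varphi+M\chi$. Then $H\le0$ outside a compact set, and $H$ has integral zero for all invariant measures. We claim that
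\begin{equation}\label{eq_unif}
\limsup_{p\to\infty}\ \sup_{q\in\cQ}\ \frac1p\sum_{j=0}^{p-1}A^jH(q)\le0 .
\end{equation}
To see this, take any sequences $p_i\to\infty$ and $q_i\in\cQ$. Let $\nu_i$ be the $\SO$-invariant probability measure with
\[
\int f\dd\nu_i=\frac1{p_i}\sum_{j=0}^{p_i-1}A^jf(q_i)
\]
for all $\SO$-invariant $f$. After passing to a subsequence, $\nu_i$ converges vaguely to a measure $\nu$ of mass at most $1$. If $f\in C_c(\cQ)$ is $\SO$-invariant, then $Af\in C_c(\cQ)$ and $|\int(Af-f)\dd\nu_i|\le2\sup|f|/p_i$. Thus $\nu$ is stationary. By the theorem of Eskin and Mirzakhani, it is a multiple, possibly zero, of an invariant measure.

The positive part of $H$ lies in $C_c(\cQ)$. The integral of its negative part is lower semicontinuous under vague convergence. Therefore
\[
\limsup_{i\to\infty}\int H\dd\nu_i\le\int H\dd\nu=0,
\]
which proves \eqref{eq_unif}. The lemma follows, since
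\[
A^p\Psi_\pm-\Psi_\pm=\sum_{j=0}^{p-1}A^j(\pm\varphi+M\chi).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_ld}
For every $\varepsilon>0$ there is $\kappa=\kappa(\cQ,\varepsilon)>0$ such that, for all $q\in\cQ$, all Lagrangians $U$ and all $t\ge1$,
\[
\mathrm{Leb}\{\theta:|E(z_t(\theta))|>\varepsilon t\}\ll e^{-\kappa t}.
\]
The implied constant may depend on $q$, $\varepsilon$ and the basis of $U$, but not on $t$.
\end{proposition}

\begin{proof}
Put $\delta:=\varepsilon v/8$ and take $p$ from Lemma \ref{lem_drift}. Let $(W_j)_{j\ge0}$ be the Markov chain on $\D$ with $W_0=o$ and transition operator $A^p$. Its steps have length at most $p\tau$. We set
\[
T:=\min\{j:d(o,W_j)\ge t\},\qquad J:=\lceil2t/(pv)\rceil .
\]
By \eqref{eq_speed}, $\beta(W_j)-pvj$ is a martingale with increments bounded by $2p\tau$. Since $\beta\le d(o,\cdot)$, the time $T$ is almost surely finite, and Azuma's inequality gives
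\begin{equation}\label{eq_az1}
\mathbb P[T>J]\le\mathbb P\big[\beta(W_J)\le pvJ/2\big]\le\exp\Big(-\frac{v^2J}{32\tau^2}\Big).
\end{equation}
By Lemma \ref{lem_drift}, $\Psi_\pm(W_j)-\delta pj$ is a supermartingale. Its increments are bounded by $Lp$, where $L:=(g+\Lambda+MB)\tau+\delta$. The maximal form of Azuma's inequality gives
\begin{equation}\label{eq_az2}
\mathbb P\Big[\max_{j\le J}\Psi_\pm(W_j)\ge\Psi_\pm(o)+2\delta pJ\Big]\le\exp\Big(-\frac{\delta^2J}{2L^2}\Big).
\end{equation}
The events in \eqref{eq_az1} and \eqref{eq_az2} have total probability at most $3e^{-\kappa t}$, where $\kappa>0$ depends only on $\cQ$ and $\varepsilon$. Outside these events, we use $u\ge1$ to obtain, for both signs,
\[
\pm E(W_T)\le\Psi_\pm(W_T)\le\Psi_\pm(o)+2\delta pJ\le\tfrac12\varepsilon t+O(1).
\]

Let $\Theta$ be the angular coordinate of $W_T$. The law of the chain and the definition of $T$ are invariant under rotations about $o$, so $\Theta$ is uniformly distributed on $[0,\pi)$. Furthermore, $d(W_T,z_t(\Theta))\le p\tau$. Hence
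\[
|E(z_t(\Theta))|\le\tfrac12\varepsilon t+O(1)
\]
with probability at least $1-3e^{-\kappa t}$. This proves the claim for large $t$, and the remaining $t$ are absorbed into the implied constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm_general}}

Let $\lambda:=\Lambda-g+1$ and $\varepsilon:=\lambda/7$. For $n\ge1$ and $\eta>0$, we define
\[
\mathcal B_n(\eta):=\big\{\theta:\ |E(z_n(\theta))|>\eta n\ \text{ or }\ \ell(z_n(\theta))<e^{-\eta n}\big\},
\]
and we put
\[
\mathcal E:=\{0\}\cup\limsup_{n\to\infty}\mathcal B_n(\varepsilon).
\]
By Proposition \ref{prop_ld}, together with \eqref{eq_sys} and Markov's inequality,
\[
\mathrm{Leb}\big(\mathcal B_n(\varepsilon/2)\big)\ll e^{-\kappa_0n},\qquad\kappa_0:=\min\{\kappa(\cQ,\varepsilon/2),\ \varepsilon/2,\ 1\}.
\]
Note that $\kappa_0$ depends only on $\cQ$.

We divide $[0,\pi)$ into $\lceil e^{2n}\rceil$ intervals of equal length. By \eqref{eq_arc} and \eqref{eq_lip}, both $E(z_n(\theta))$ and $\log\ell(z_n(\theta))$ vary by $O(1)$ on each of them. For large $n$, an interval that meets $\mathcal B_n(\varepsilon)$ is therefore contained in $\mathcal B_n(\varepsilon/2)$. So $\mathcal B_n(\varepsilon)$ is covered by $\ll e^{(2-\kappa_0)n}$ intervals of length at most $\pi e^{-2n}$. Since
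\[
\sum_{n\ge1}e^{(2-\kappa_0)n}e^{-2ns}<\infty\qquad\text{for }s>1-\kappa_0/2,
\]
we conclude that $\dim_H\mathcal E\le1-\delta_0$ with $\delta_0:=\kappa_0/2$.

Now let $\theta\notin\mathcal E$. As $\theta\ne0$, the vector $r_\theta w$ is not vertical, and thus $\beta(z_n(\theta))=n+O(1)$. It follows that
\[
|D_U(z_n(\theta))-\Lambda n|\le\varepsilon n+O(1),\qquad\ell_n\gg e^{-\varepsilon n}.
\]
By Lemma \ref{lem_stable}, every coset of $U$ contains a class $c$ with
\[
\sum_{n\ge0}\ell_n^{-2}\|c\|_n\ll\sum_{n\ge0}e^{(6\varepsilon-\lambda)n}=\sum_{n\ge0}e^{-\lambda n/7}<\infty .
\]
By Lemma \ref{lem_basic}, this class is $\theta$-basic. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_sum}]
For $q\in\cQ(2,-1,-1)$, the surface $X$ has genus $2$. The anti-invariant part of $H^1(X;\R)$ is two-dimensional, so it is spanned by the real and imaginary parts of $\sqrt q$. Hence $\Lambda^-=1$, and \eqref{eq_ekz} gives $\Lambda^+=1-\frac12=\frac12$.

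Every $q\in\cQ(1,1,1,1)$ is the pullback, under the hyperelliptic cover, of a differential $q_0\in\cQ(1,1,-1^6)$ on the sphere. The map $q\mapsto q_0$ is $\SL$-equivariant. The orientation covers $X$ and $X_0$ have genus $5$ and $3$, respectively. All of $H^1(X_0;\R)$ is anti-invariant, and the anti-invariant part of $H^1(X;\R)$ has dimension $10-4=6$. The pullback under $X\to X_0$ thus identifies these two spaces, and the two sums $\Lambda^-$ agree.

On the sphere we have $\Lambda^+=0$, so \eqref{eq_ekz} applied to $q_0$ gives $\Lambda^-=\frac14\big(\frac23+6\big)=\frac53$. Applied to $q$, it then gives $\Lambda^+=\frac53-\frac13=\frac43$.
\end{proof}

\end{document}
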